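\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand\CH{\mathrm{CH}}
\newcommand\NDH{\mathrm{NDH}}
\newcommand\cof{\operatorname{cof}}
\newcommand\Ncal{\mathcal{N}}
\newcommand\Ucal{\mathcal{U}}
\newcommand\Ical{\mathcal{I}}
\newcommand\Lcal{\mathcal{L}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\Qcal{\mathcal{Q}}

\title{Kaplansky's problem and weak $\diamondsuit$ principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dales and Esterle used $\CH$ to construct discontinuous homomorphisms from
$C(X)$ into Banach algebras. We show that no such homomorphisms exist in the
models of Miller and Silver, or in the model obtained by iterating
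$E_0$-forcing. It follows that $\CH$ cannot be replaced in their theorem by
$2^{\aleph_0}<2^{\aleph_1}$, even if the ultrafilter number and all the
invariants in Cicho\'n's diagram are $\aleph_1$.
\end{abstract}

\section{Introduction}

In 1949 Kaplansky proved that, for a compact Hausdorff space $X$, every
algebra norm on $C(X)$ is at least as large as the supremum norm
\cite{Kaplansky}. The problem which bears his name asks whether the two norms
must be equivalent. A positive answer amounts to the following statement.
\begin{description}
\item[$\NDH$] For every compact Hausdorff space $X$, every algebra
homomorphism from $C(X)$ into a Banach algebra is continuous.
\end{description}
Dales \cite{Dales} and Esterle \cite{Esterle} showed that $\CH$ refutes
$\NDH$, while Solovay and Woodin showed that $\NDH$ is consistent (see
\cite{DW}).

This leaves the problem of how much of $\CH$ the Dales--Esterle theorem
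requires. The full hypothesis is not necessary: Woodin obtained a discontinuous
homomorphism after adding $\aleph_2$ Cohen reals \cite{Woodin}, and there are
further results of this kind in \cite{Aoki} and \cite{Dumas}. On the other
side, $\NDH$ is consistent with Martin's Axiom \cite{DW} and follows from the
Proper Forcing Axiom \cite{Todorcevic}. In both of these settings
$2^{\aleph_0}=2^{\aleph_1}$ and the usual cardinal invariants exceed
$\aleph_1$. They therefore leave open whether a discontinuous homomorphism can
be built from one of the standard substitutes for $\CH$: the weak diamond
$2^{\aleph_0}<2^{\aleph_1}$ of \cite{DS}, the assumption that some cardinal
invariant is $\aleph_1$, or an associated $\diamondsuit$-principle. Such
hypotheses do suffice elsewhere in analysis. For instance,
$\mathfrak d=\aleph_1$ together with $2^{\aleph_0}<2^{\aleph_1}$ yields an
outer automorphism of the Calkin algebra \cite{FMS}.

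We will show that they do not suffice here, by deciding Kaplansky's problem in
three familiar models.

\begin{thm}\label{main}
Assume $\CH$ and let $\Qcal$ be Silver forcing, $E_0$-forcing, or Miller
forcing. The countable support iteration of $\Qcal$ of length $\omega_2$
forces $\NDH$.
\end{thm}

\begin{thm}\label{weak}
It is relatively consistent with $\mathrm{ZFC}$ that $\NDH$ holds together
with all of the following:
\begin{enumerate}
\item $2^{\aleph_0}<2^{\aleph_1}$,
\item $\cof(\Ncal)=\mathfrak u=\aleph_1$,
\item $\diamondsuit(\cof(\Ncal))$ and $\diamondsuit(\mathfrak r)$.
\end{enumerate}
\end{thm}

Like the earlier consistency proofs, ours starts from Woodin's theorem that a
discontinuous homomorphism gives an embedding of part of an ultrapower into
$(\omega^\omega,<^*)$. It also shares their plan, which is to fill a cut in the
ultrapower while keeping its image unfilled. In those proofs a separate forcing
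is used to freeze the image. The new point is that a single Silver or
$E_0$-generic real determines a cut whose image is already unfilled, because
ultrafilters lack the Baire property. A related use of Silver reals is the
theorem of Chodounsk\'y and Guzm\'an that the Silver model has no P-points
\cite{CG}.

Section \ref{embed:sec} states Woodin's reduction, which is all the analysis we
need. Section \ref{forcing:sec} describes the forcing notions, and Section
\ref{gaps:sec} shows that their iterations fill no gaps. Theorem \ref{main} is
proved in Sections \ref{silver:sec} and \ref{miller:sec}. Section
\ref{diamond:sec} contains the proof of Theorem \ref{weak} and the cases which
we leave open.

We follow \cite{BJ} and \cite{Blass} for cardinal invariants and iterated
forcing. Stronger conditions are smaller. For $f,g\in\omega^\omega$, we write
$f<^*g$ if $f(n)<g(n)$ for all but finitely many $n$, and $f<_\Ucal g$ if this
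holds on a set in the ultrafilter $\Ucal$. The relations $\leq^*$, $\leq_\Ucal$
and $=_\Ucal$ are defined likewise. A \emph{model} $M$ is a countable
elementary submodel of a sufficiently large $H(\theta)$.

\section{Embeddings of ultrapowers}\label{embed:sec}

\begin{thm}[Woodin; see Chapter 3 of \cite{DW}]\label{woodin}
If $\NDH$ fails, then there are a free ultrafilter $\mathcal V$ on $\omega$, an
unbounded nondecreasing $g\in\omega^\omega$, and a strictly increasing map from
the initial segment of $\omega^\omega/\mathcal V$ below $g$ into
$(\omega^\omega,<^*)$.
\end{thm}

It will be convenient to fix the bound. Put
$$K=\{f\in\omega^\omega: f(n)<2^n\textrm{ for all }n\}.$$

\begin{defn}
A \emph{Woodin pair} consists of a free ultrafilter $\Ucal$ on $\omega$ and a
map $\pi:K\to\omega^\omega$ such that $f=_\Ucal f'$ implies $\pi(f)=\pi(f')$,
and $f<_\Ucal f'$ implies $\pi(f)<^*\pi(f')$.
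\end{defn}

\begin{cor}\label{pair}
If there are no Woodin pairs, then $\NDH$ holds.
\end{cor}

\begin{proof}
Given $\mathcal V$ and $g$ as in Theorem \ref{woodin}, choose an unbounded
nondecreasing $h$ with $2^{h(n)}<g(n)$ for all large $n$. The image $\Ucal$ of
$\mathcal V$ under $h$ is free, and $f\mapsto f\circ h$ embeds $K/\Ucal$ into
the initial segment below $g$. Compose this with the map from the theorem.
\end{proof}

\section{The forcing notions}\label{forcing:sec}

We identify subsets of $\omega$ with elements of $2^\omega$ and add them modulo
$2$.

\begin{defn}
Let $z\in2^\omega$ and let $b_i$ $(i\in\omega)$ be nonempty finite sets, called
\emph{blocks}, with $\max b_i<\min b_{i+1}$. For $p=(z,\langle b_i\rangle)$ and
$I\subseteq\omega$ put
$$x^p_I=z+\sum_{i\in I}b_i,\qquad [p]=\{x^p_I:I\subseteq\omega\}.$$
\emph{$E_0$-forcing} consists of all such $p$, with $q\leq p$ iff
$[q]\subseteq[p]$. Conditions with the same $[p]$ are identified. \emph{Silver
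forcing} consists of the conditions whose blocks are singletons.
\end{defn}

Each of these adds a real $\dot s$ which lies in $[p]$ for all $p$ in the
generic filter. For more on $E_0$-forcing see \cite{Zapletal}. \emph{Miller
forcing} consists of the nonempty subtrees of $\omega^{<\omega}$ in which every
node extends to a splitting node and every splitting node has infinitely many
immediate successors.

The property of these orders which we will use is the following one, which goes
back to Shelah's strong properness \cite[Chapter IX]{Shelah}.
\begin{description}
\item[$(*)$] If $M$ is a model containing $\Qcal$, $p\in\Qcal\cap M$, and $D_n$
$(n\in\omega)$ are dense open subsets of $\Qcal\cap M$, then there is a
$q\leq p$ below which every $D_n$ is predense.
\end{description}
The sets $D_n$ need not be traces of elements of $M$. Clearly $(*)$ implies
properness. The next lemma records the usual fusion arguments.

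\begin{lem}\label{fusion}
All three forcing notions satisfy $(*)$. Moreover, if $p$ is a Silver or
$E_0$-condition and $\dot y$ is a name for an element of $\omega^\omega$, then
there are $q\leq p$ and a continuous $F:[q]\to\omega^\omega$ such that $q$
forces $\dot y=F(\dot s)$ and, for each $n$, $F(x)(n)$ takes at most $2^n$
values.
\end{lem}

\begin{proof}
Consider first Silver forcing and $E_0$-forcing. Fix $n$, and for
$\sigma\subseteq n$ let $p^\sigma=(x^p_\sigma,\langle b_i:i\geq n\rangle)$. If
$r=(z',\langle b'_i\rangle)$ extends $p^\sigma$, then
$$\bar p=\Big(z'+\sum_{i\in\sigma}b_i,\
\langle b_0,\dots,b_{n-1},b'_0,b'_1,\dots\rangle\Big)$$
satisfies $\bar p^\sigma=r$ and $\bar p^\tau\leq p^\tau$ for all
$\tau\subseteq n$. This changes neither the first $n$ blocks nor the values of
$z$ up to the end of these blocks.

Starting from $p_0=p$ and applying this operation $2^n$ times at stage $n$, we
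obtain $p_{n+1}\leq p_n$ in $M$ with $p_{n+1}^\sigma\in D_n$ for all
$\sigma\subseteq n$. The conditions $p_n$ converge to a common extension $q$,
and $\{p^\sigma_{n+1}:\sigma\subseteq n\}$ is predense below $q$. If $D_n$
consists of conditions deciding $\dot y(n)$, then these decisions define $F$.

For Miller forcing, choose $p_t\in D_{|t|}$ for $t\in\omega^{<\omega}$ so that
$p_\emptyset\leq p$ and $p_{t^\frown k}$ extends the restriction of $p_t$ to the
$k$th immediate successor of its first splitting node. The first splitting
nodes of the $p_t$ generate a Miller tree $q$, and $\{p_t:|t|=n\}$ is predense
below $q$.
\end{proof}

Now suppose that $V$ satisfies $\CH$ and that $G$ is generic for one of the
iterations in Theorem \ref{main}. Write $V_\alpha=V[G_\alpha]$. We will use the
following standard facts about countable support iterations of proper orders of
size continuum (see \cite{BJ}, \cite{BS}, \cite{Shelah}).
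\begin{enumerate}
\item[(I1)] Cardinals are preserved, $\CH$ holds in $V_\alpha$ for
$\alpha<\omega_2$, and $2^{\aleph_0}=\aleph_2$ in $V[G]$.
\item[(I2)] For $\alpha<\omega_2$, $V[G]$ is an extension of $V_\alpha$ by a
countable support iteration of the same forcing notion.
\item[(I3)] If $\Psi\in V[G]$ maps $\omega^\omega\cup\omega_2$ into itself,
then there is an $\alpha<\omega_2$ of cofinality $\omega_1$ such that
$(\omega^\omega\cap V_\alpha)\cup\alpha$ is closed under $\Psi$ and the
restriction of $\Psi$ to this set belongs to $V_\alpha$.
\end{enumerate}

\section{Preserving gaps}\label{gaps:sec}

Throughout this section $\Pcal$ is a countable support iteration whose iterands
are forced to satisfy $(*)$. A preorder is \emph{$\sigma$-directed} if each of
its countable subsets has an upper bound in it. Our goal is the following
covering property.

\begin{prop}\label{cover}
Let $\Lcal\in V$ be a family of subsets of $\omega$ which is $\sigma$-directed
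under $\subseteq^*$. In an extension by $\Pcal$, every set which is almost
disjoint from all members of $\Lcal$ is contained in a set from $V$ with the
same property.
\end{prop}

Let $\Ical$ be a proper ideal on $\omega$ containing the finite sets. In $V$ or
in an extension, call a subset of $\omega$ \emph{positive} if it is contained
in no member of $\Ical$. Say that $A\subseteq\omega$ \emph{hits} $M$ if it has
infinite intersection with every positive set in $M$. The next lemma follows
the pattern of the preservation theorem for tight mad families in \cite{GHT}.

\begin{lem}\label{hit}
Suppose that $M$ is a model containing $\Pcal$ and $\Ical$, that
$p\in\Pcal\cap M$, and that $A$ hits $M$. Then some $(M,\Pcal)$-generic
$q\leq p$ forces that $A$ hits $M[\dot G]$.
\end{lem}

\begin{proof}
Consider first a single order $\Qcal$ satisfying $(*)$. Let $\dot Y\in M$ be a
name for a positive set and let $r\in\Qcal\cap M$. The set
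$\{k:r\not\Vdash k\notin\dot Y\}$ is in $M$. It is positive, since $r$ forces
that it contains $\dot Y$, and so it has infinite intersection with $A$. Thus,
for each $m$, the conditions which force some fixed element of $A\setminus m$
into $\dot Y$ are dense and open in $\Qcal\cap M$. Apply $(*)$ to these sets
and to the traces of the dense open sets in $M$.

For the iteration, call $q\in\Pcal_\alpha$ \emph{good} if it is
$(M,\Pcal_\alpha)$-generic and forces that $A$ hits $M[\dot G_\alpha]$. We
prove the following by induction on $\beta\in M$. Suppose that
$\alpha\in M\cap\beta$, that $q\in\Pcal_\alpha$ is good, and that $q$ forces
$\dot p\in\Pcal_\beta\cap M$ and
$\dot p\restriction\alpha\in\dot G_\alpha$. Then there is a good
$q^+\in\Pcal_\beta$ with $q^+\restriction\alpha=q$ which forces
$\dot p\in\dot G_\beta$.

The successor step is the first paragraph, applied in the intermediate
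extension. For limit $\beta$, fix an increasing sequence
$\alpha=\alpha_0<\alpha_1<\cdots$ cofinal in $M\cap\beta$. List the dense open
subsets of $\Pcal_\beta$ in $M$ as $D_n$. List the $\Pcal_\beta$-names in $M$
for positive sets as $\dot Y_n$, each appearing infinitely often. Starting with
$q$ and $\dot p$, we build good $q_n\in\Pcal_{\alpha_n}$ and names $\dot p_n$
such that $q_{n+1}\restriction\alpha_n=q_n$ and $q_n$ forces
$\dot p_n\in\Pcal_\beta\cap M$ and
$\dot p_n\restriction\alpha_n\in\dot G_{\alpha_n}$.

Work in $V[G_{\alpha_n}]$ with $q_n\in G_{\alpha_n}$. Let $Z$ be the set of $k$
such that some $r\leq p_n$ with $r\restriction\alpha_n\in G_{\alpha_n}$ forces
$k\in\dot Y_n$. As before $Z$ is positive, and it belongs to
$M[G_{\alpha_n}]$. Pick $k\in A\cap Z$ above $n$. By elementarity and the
genericity of $q_n$, a witness $r$ for $k$ can be found in $D_n\cap M$. Let
$\dot p_{n+1}$ name this $r$, and obtain $q_{n+1}$ by applying the induction
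hypothesis to $q_n$ and $\dot p_{n+1}\restriction\alpha_{n+1}$.

As in the proof that properness is preserved, $q^+=\bigcup_nq_n$ forces every
$\dot p_n$ into $\dot G_\beta$. Hence $q^+$ is good.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cover}]
Let $\Ical$ be the ideal of all sets in $V$ which are almost disjoint from
every member of $\Lcal$. We may assume that $\omega\notin\Ical$. Suppose that
$p$ forces $\dot Y$ to be positive, and let $M$ be a model containing all of
these objects. Choose $A\in\Lcal$ almost containing each member of
$\Lcal\cap M$. By elementarity, every positive set in $M$ has infinite
intersection with a member of $\Lcal\cap M$, so $A$ hits $M$. By Lemma
\ref{hit}, some extension of $p$ forces that $\dot Y\cap A$ is infinite.
\end{proof}

\begin{cor}\label{bounds}
Let $L,R\subseteq\omega^\omega$ be in $V$, and let $y\in\omega^\omega$ be in an
extension by $\Pcal$.
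\begin{enumerate}
\item If $(L,\leq^*)$ is $\sigma$-directed and $y$ is a $\leq^*$-upper bound of
$L$, then $L$ has an upper bound $y'\in V$ with $y'\leq y$.
\item If $(R,\geq^*)$ is $\sigma$-directed and $y$ is a $\leq^*$-lower bound of
$R$, then $R$ has a lower bound $y'\in V$ with $y\leq y'$.
\end{enumerate}
\end{cor}

\begin{proof}
We apply Proposition \ref{cover} on $\omega\times\omega$. For (1), the set
$\{(n,k):k\geq y(n)\}$ is almost disjoint from $\{(n,k):k<f(n)\}$ for each
$f\in L$. Cover it by a set $B\in V$ with the same property and put
$y'(n)=\min\{k:(n,k)\in B\}$.

For (2), cover $\{(n,k):k\leq y(n)\}$ by a set $B\in V$ which is almost
disjoint from $\{(n,k):k>f(n)\}$ for each $f\in R$. The vertical sections of
$B$ are finite, and we put $y'(n)=\max\{k:(n,k)\in B\}$.
\end{proof}

A \emph{pregap} is a pair $(L,R)$ of nonempty $\leq^*$-chains in
$\omega^\omega$ such that $f\leq^*g$ for all $f\in L$ and $g\in R$. A function
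$y$ \emph{fills} it if $f\leq^*y\leq^*g$ for all such $f$ and $g$.

\begin{cor}\label{gap}
A pregap in $V$ which is filled in an extension by $\Pcal$ is filled in $V$.
\end{cor}

\begin{proof}
If $L$ has a countable cofinal subset and $R$ has a countable coinitial subset,
then a diagonal argument fills the pregap in $V$. Otherwise $(L,\leq^*)$ or
$(R,\geq^*)$ is $\sigma$-directed, and Corollary \ref{bounds} applies.
\end{proof}

\section{The Silver and $E_0$ models}\label{silver:sec}

In this section $\Qcal$ is Silver forcing or $E_0$-forcing. To each
$x\in2^\omega$ we assign the element $v_x$ of $K$ given by
$$v_x(n)=\sum_{j<n}x(j)2^j.$$
The later digits of $x$ are thus the more significant ones. For a condition
$p$, define $\ell_p,u_p\in K$ by
$$\ell_p(n)=\min_{x\in[p]}v_x(n),\qquad u_p(n)=\max_{x\in[p]}v_x(n).$$
If $p$ and $q$ are compatible, then $\ell_p\leq u_q$ pointwise. So a Woodin
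pair $(\Ucal,\pi)$ and a filter $H\subseteq\Qcal$ determine a pregap
$$L_H=\{\pi(\ell_p):p\in H\},\qquad R_H=\{\pi(u_p):p\in H\}.$$
The following lemma is the main step of the proof.

\begin{lem}\label{key}
If $(\Ucal,\pi)$ is a Woodin pair in $V$ and $H\subseteq\Qcal$ is generic over
$V$, then $(L_H,R_H)$ is not filled in $V[H]$.
\end{lem}

\begin{proof}
Suppose that $p=(z,\langle b_i\rangle)$ forces that $\dot y$ fills the pregap.
By Lemma \ref{fusion}, we may assume that $p$ forces $\dot y=F(\dot s)$ for a
continuous $F:[p]\to\omega^\omega$.

For $n>\min b_0$, let $t(n)$ be the largest element of $\bigcup_ib_i$ below
$n$, and let $\iota(n)$ be the index of the block containing $t(n)$. Then
$\iota$ is nondecreasing and unbounded. Replacing $z$ by $z+\sum_ib_i$ if
necessary, which does not change $[p]$, we may assume that
$$W=\{n>\min b_0:z(t(n))=0\}$$
belongs to $\Ucal$. Define $a\in K$ by
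$$a(n)=2^{t(n)}+\sum_{t(n)<j<n}z(j)2^j$$
for $n\in W$, and $a(n)=0$ otherwise. Every element of $[p]$ agrees with $z$
strictly between $t(n)$ and $n$. Hence for $n\in W$ and $x=x^p_I$ we have
\begin{equation}\label{digit}
v_x(n)\geq a(n)\iff x(t(n))=1\iff\iota(n)\in I.
\end{equation}

The set
$$B=\{I\subseteq\omega:\pi(a)\leq^*F(x^p_I)\}$$
is Borel. By the Baire property there are $m\in\omega$, $\sigma\subseteq m$,
and a set $C$, equal to $B$ or to its complement, such that $C$ is comeager in
$\{I:I\cap m=\sigma\}$. By the standard description of comeager sets
\cite[Theorem 5.2]{Blass}, there are $D\subseteq\omega$ and a partition of
$\omega\setminus m$ into consecutive nonempty finite intervals $J_k$ such that
$I\in C$ whenever $I\cap m=\sigma$ and $I\cap J_k=D\cap J_k$ for infinitely
many $k$.

The sets $\bigcup_k(J_{4k}\cup J_{4k+1})$ and
$\bigcup_k(J_{4k+2}\cup J_{4k+3})$ are disjoint. Let $T$ be one of them for
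which $\iota^{-1}(T)\notin\Ucal$. For $\epsilon\in\{0,1\}$, let $[q_\epsilon]$
consist of all $x^p_I$ such that
\begin{enumerate}
\item $I\cap m=\sigma$,
\item $I\cap J_k=D\cap J_k$ whenever $k$ is even and $J_k\subseteq T$, and
\item the characteristic function of $I$ has value $\epsilon$ outside
$m\cup T$.
\end{enumerate}
The indices in the odd numbered intervals of $T$ are left free. So $q_\epsilon$
is a condition whose blocks form an infinite subsequence of those of $p$. In
particular it is a Silver condition if $p$ is.

Let $\dot I$ name the set with $\dot s=x^p_{\dot I}$. Every $I$ satisfying
(1)--(3) is in $C$. By $\mathbf{\Pi}^1_1$-absoluteness, both $q_0$ and $q_1$
force $\dot I\in C$. They therefore decide the statement
$\pi(a)\leq^*\dot y$ in the same way.

On the other hand, the set of $n\in W$ with $\iota(n)\notin m\cup T$ belongs to
$\Ucal$. It follows from the equivalence \eqref{digit} that
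$$u_{q_0}<_\Ucal a\leq_\Ucal\ell_{q_1}.$$
Thus $q_0$ forces $\dot y\leq^*\pi(u_{q_0})<^*\pi(a)$, while $q_1$ forces
$\pi(a)\leq^*\pi(\ell_{q_1})\leq^*\dot y$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for Silver forcing and $E_0$-forcing]
Suppose that $(\Ucal,\pi)$ is a Woodin pair in $V[G]$. Applying (I3) to a
function which codes $\Ucal$ and $\pi$, find $\alpha<\omega_2$ such that
$$(\Ucal\cap V_\alpha,\ \pi\restriction(K\cap V_\alpha))$$
belongs to $V_\alpha$. It is a Woodin pair there. Let $H$ and $s$ be the
generic filter and the generic real added at stage $\alpha$. By Lemma
\ref{key}, the pregap $(L_H,R_H)$ is not filled in $V_{\alpha+1}$. By (I2) and
Corollary \ref{gap}, it is not filled in $V[G]$.

However, $\ell_p\leq v_s\leq u_p$ pointwise for every $p\in H$, and so
$\pi(v_s)$ fills it. This contradiction shows that $V[G]$ has no Woodin pairs,
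and Corollary \ref{pair} gives $\NDH$.
\end{proof}

\section{The Miller model}\label{miller:sec}

In the Miller model the obstruction is a long chain. Recall that a family of
infinite subsets of $\omega$ is \emph{groupwise dense} if it is closed under
infinite almost subsets and, for each partition of $\omega$ into finite
intervals, contains a union of infinitely many of the intervals. The cardinal
$\mathfrak g$ is the least number of groupwise dense families with empty
intersection. In the Miller model $\mathfrak g=\aleph_2$ (see
\cite[Section 11.9]{Blass}).

Blass and Mildenberger showed that $\mathfrak g$ is a lower bound for the
cofinality of $\omega^\omega/\Ucal$ \cite{BM}. The next proposition uses the
same argument for slowly growing functions.

\begin{prop}\label{long}
If there is a Woodin pair, then there is a $<^*$-decreasing sequence of length
$\mathfrak g$ in $\omega^\omega$.
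\end{prop}

\begin{proof}
Let $(\Ucal,\pi)$ be a Woodin pair. For infinite $X\subseteq\omega$ put
$c_X(n)=|X\cap n|$. This is an unbounded nondecreasing element of $K$. We claim
that for each unbounded nondecreasing $f$, the family
$$\mathcal G_f=\{X\in[\omega]^\omega: c_X+k<_\Ucal f\textrm{ for all }
k\in\omega\}$$
is groupwise dense. It is clearly closed under infinite almost subsets.

Given an interval partition, choose intervals $J_j$ from it and integers
$m_0<m_1<\cdots$ such that $J_j\subseteq[m_j,m_{j+1})$ and
$f(m_{j+1})>2\sum_{i\leq j}|J_i|$. Let $T$ be the set of even numbers or the
set of odd numbers, chosen so that
$\bigcup_{j\in T}[m_j,m_{j+1})\notin\Ucal$. Put $X=\bigcup_{j\in T}J_j$. If
$j\geq1$, $j\notin T$ and $n\in[m_j,m_{j+1})$, then
$$c_X(n)\leq\sum_{i<j}|J_i|<f(n)/2.$$
Hence $X\in\mathcal G_f$, which proves the claim.

Now choose $X_\xi\in\bigcap_{\eta<\xi}\mathcal G_{c_{X_\eta}}$ by recursion on
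$\xi<\mathfrak g$. The functions $\pi(c_{X_\xi})$ form the required sequence.
\end{proof}

In view of Corollary \ref{pair}, the following lemma finishes the proof of
Theorem \ref{main}. It is the analog of a theorem of Kunen about the Cohen
model and may well be known.

\begin{lem}
In the Miller model there is no $<^*$-decreasing sequence of length $\omega_2$
in $\omega^\omega$.
\end{lem}

\begin{proof}
Suppose that $f_\xi$ $(\xi<\omega_2)$ is such a sequence. Let $\Psi(\xi)=f_\xi$.
For $y\in\omega^\omega$, let $\Psi(y)$ be the least $\xi$ with
$y\not\leq^*f_\xi$, or $0$ if there is none. Take $\alpha$ as in (I3). Then
$R=\{f_\xi:\xi<\alpha\}$ belongs to $V_\alpha$ and is $\sigma$-directed under
$\geq^*$. Moreover, every lower bound of $R$ in $V_\alpha$ is a lower bound of
the whole sequence. By (I2) and Corollary \ref{bounds}, there is such a lower
bound $y'$ with $f_\alpha\leq y'$. But then
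$f_\alpha\leq y'\leq^*f_{\alpha+1}$, a contradiction.
\end{proof}

\section{Weak forms of $\CH$ and $\diamondsuit$}\label{diamond:sec}

The Silver model has $\mathfrak u=\aleph_2$ and the Miller model has
$\mathfrak d=\aleph_2$. To keep both of these cardinals small we use
$E_0$-forcing. Its preservation properties are studied in \cite{Zapletal}; we
include a proof of the one which we need.

\begin{lem}\label{ppoint}
After $E_0$-forcing, every P-point of the ground model generates an
ultrafilter.
\end{lem}

\begin{proof}
Let $\Ucal$ be a P-point and let $\dot Y$ be a name for a subset of $\omega$.
Below any condition there is a $p=(z,\langle b_i\rangle)$ which forces
$\dot Y=F(\dot s)$ for a continuous $F:[p]\to2^\omega$. For finite
$t\subseteq\omega$ put $Y_t=F(x^p_t)$.

By Hindman's finite unions theorem \cite{Hindman}, there are nonempty finite
sets $t_j$ with $\max t_j<\min t_{j+1}$ such that the truth value of
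$Y_t\in\Ucal$ is the same for all nonempty finite unions $t$ of them. Replace
$p$ by
$$\Big(x^p_{t_0},\ \Big\langle\bigcup_{i\in t_j}b_i:j\geq1\Big\rangle\Big)$$
and, if necessary, $\dot Y$ by its complement. We may then assume that
$Y_t\in\Ucal$ for every finite $t$. Fix $A\in\Ucal$ which is almost contained
in all of these sets.

Choose $i_0<i_1<\cdots$ and $0=n_0<n_1<\cdots$ so that
\begin{enumerate}
\item $F(x)\cap n_j$ depends only on $x\restriction\min b_{i_j}$, and
\item $A\setminus n_{j+1}\subseteq Y_t$ for all $t\subseteq\{i_0,\dots,i_j\}$.
\end{enumerate}
Let $T$ be the set of even numbers or the set of odd numbers, chosen so that
$Z=\bigcup_{j\in T}[n_j,n_{j+1})$ is not in $\Ucal$. Put
$q=(z,\langle b_{i_j}:j\in T\rangle)$.

Suppose that $x\in[q]$, $j\geq1$, $j\notin T$, and $n\in A\cap[n_j,n_{j+1})$.
Below $\min b_{i_{j+1}}$, $x$ agrees with $x^p_t$ for some
$t\subseteq\{i_0,\dots,i_{j-1}\}$. By (2) we have $n\in Y_t$, and so
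$n\in F(x)$ by (1). Thus $q$ forces that $\dot Y$ contains
$A\setminus(Z\cup n_1)$, which is in $\Ucal$.
\end{proof}

We also need the parametrized $\diamondsuit$-principles of Moore, Hru\v{s}\'ak
and D\v{z}amonja \cite{MHD}. For a Borel invariant $(A,B,E)$, the cardinal
$\langle A,B,E\rangle$ is the least size of a set $X\subseteq B$ such that each
element of $A$ is $E$-related to some element of $X$. The principle
$\diamondsuit(A,B,E)$ says that each map $F:2^{<\omega_1}\to A$ which is Borel
on every level admits a $g:\omega_1\to B$ such that, for all
$f\in2^{\omega_1}$, we have $F(f\restriction\delta)\mathrel{E}g(\delta)$ for
stationarily many $\delta$.

\begin{thm}[{\cite[Section 6]{MHD}}]\label{mhd}
Let $\Qcal$ be a Borel forcing notion which is equivalent to the disjoint sum
of two copies of itself, and suppose that its countable support iteration of
length $\omega_2$ is proper. If $(A,B,E)$ is a Borel invariant and this
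iteration forces $\langle A,B,E\rangle\leq\aleph_1$, then it forces
$\diamondsuit(A,B,E)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{weak}]
Start with a model of $\CH$ and $2^{\aleph_1}=\aleph_3$, and iterate
$E_0$-forcing $\omega_2$ times with countable support. By Theorem \ref{main},
$\NDH$ holds in the extension. By (I1),
$2^{\aleph_0}=\aleph_2<2^{\aleph_1}$ there.

By Lemma \ref{fusion}, $E_0$-forcing has the Sacks property. This property is
preserved by countable support iterations of proper orders, and over a model of
$\CH$ it yields $\cof(\Ncal)=\aleph_1$ \cite{BJ}. Such iterations also preserve
a P-point if each iterand does \cite{BS}. By Lemma \ref{ppoint}, a P-point of
the ground model therefore witnesses $\mathfrak u=\aleph_1$, and hence
$\mathfrak r=\aleph_1$.

Finally, $E_0$-forcing is Borel. The two conditions which fix only the first
digit form a maximal antichain, and the order below each is isomorphic to the
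whole order. So Theorem \ref{mhd} gives $\diamondsuit(\cof(\Ncal))$ and
$\diamondsuit(\mathfrak r)$.
\end{proof}

The proof of Lemma \ref{key} depends on the freedom to set the late digits of
the generic real independently of the early ones. Below a suitable Sacks
condition this freedom is lost. Proposition \ref{long} gives no information
when $\mathfrak g=\aleph_1$. Our methods thus leave the following cases
unsettled.

\begin{question}
Does $\NDH$ hold in the iterated Sacks model? Does it hold in the random model?
\end{question}

\end{document}
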